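\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\tucker}[2]{\mathrm{Tucker}^{#1}_{#2}}
\newcommand{\ball}{\mathcal{B}^n_k}

\title{Extended Frege Proofs Reduce to\\ the Truncated Tucker Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every sufficiently large constant~$k$, a Frege system
with the $k$-truncated Tucker tautologies as additional axioms
polynomially simulates extended Frege. Hence, if any family of tautologies
superpolynomially separates Frege from extended Frege, then the truncated
Tucker tautologies have no polynomial size Frege proofs. The same axioms
also simulate extended Frege augmented with the onto pigeonhole principle
for circuits. Short extended Frege proofs of them would therefore
eliminate this exponentially large counting principle from extended Frege.
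These results give conditional negative answers to both parts of a
question of Aisenberg, Bonet, Buss, Cr\u{a}ciun and Istrate.
\end{abstract}

\section{Introduction}

This paper concerns the proof complexity of the truncated Tucker lemma, a
polynomial size form of the Borsuk-Ulam theorem. Aisenberg, Bonet, Buss,
Cr\u{a}ciun and Istrate~\cite{ABBCI15} introduced the lemma and asked
whether its propositional translations have short Frege or extended Frege
proofs. We show that short Frege proofs of this one lemma would give short
Frege proofs of every tautology that has a short extended Frege proof.

A Frege proof is a derivation in an ordinary propositional calculus. We fix
a calculus whose only rule is modus ponens; the choice affects proof size
only polynomially~\cite{CR}. An extended Frege proof may also introduce a
fresh variable as a name for a formula, and so can work with circuits.
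Size means number of symbols. Extended Frege is widely expected to be
exponentially stronger than Frege, but no superpolynomial separation is
known.

Bonet, Buss and Pitassi~\cite{BBP} looked for combinatorial principles that
could witness a separation. The natural candidates have repeatedly turned
out to have polynomial or quasi-polynomial size Frege proofs. This happened
for the pigeonhole principle~\cite{BussPHP}, for Frankl's
theorem~\cite{ABB}, and for the Kneser-Lov\'asz theorem with
fixed~$k$~\cite{ABBCI15,IBC}. Istrate, Bonchi\c{s} and
Cr\u{a}ciun~\cite{IBC} list the truncated Tucker lemma as one of the few
candidates left. Its case $k=1$ has polynomial size extended Frege
proofs~\cite{ABBCI18}.

The closest precedents for our result are the consistency statements for
extended Frege~\cite{BussCon}, and Avigad's combinatorial
tautologies~\cite{Avigad}, which are extracted from a proof system. Adding
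either family to Frege yields a simulation of extended Frege. The local
improvement principles~\cite{KNT} and the consistency search problems
of~\cite{BB} play a similar role for search problems. All of these were
designed to capture a proof system or a theory, whereas the truncated
Tucker lemma is a special case of a classical theorem of topology. The
untruncated octahedral Tucker lemma gives a PPA-complete search
problem~\cite{DFK}, but that result concerns exponentially large instances.

Our proof turns a refutation into an antipodal labeling. The difficulty is
that each label may depend on only a bounded number of input bits, so the
labeling cannot compute the values of the extension variables. Instead, it
presents the gates of a circuit in such a way that Tucker's lemma forces
them to have consistent values. Truncation keeps the first $k$ positive
entries and, separately, the first $k$ negative entries of a sign vector.
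We use this to let a gate read its parents from the negative entries,
while any number of other gates are active among the positive entries.

\medskip
Let $[n]=\{1,\dots,n\}$. Write $A_{\le k}$ for the set of the $k$ smallest
elements of~$A$, with $\emptyset_{\le k}=\emptyset$.

\begin{definition}[\cite{ABBCI15}]
Let $n\ge 2k\ge 2$. The set $\ball$ consists of the pairs
$(A,B)\ne(\emptyset,\emptyset)$ of disjoint subsets of~$[n]$, each of size
$k$ or~$0$. We write $(A_1,B_1)\preceq(A_2,B_2)$ if $A_1\cup A_2$ is
disjoint from $B_1\cup B_2$, and
\[
A_2=(A_1\cup A_2)_{\le k},\qquad B_2=(B_1\cup B_2)_{\le k}.
\]
A map $\lambda:\ball\to\{\pm2k,\dots,\pm n\}$ is {\em antipodal} if
$\lambda(B,A)=-\lambda(A,B)$. Two elements related by~$\preceq$ are
{\em $k$-complementary} if their values under~$\lambda$ are opposite.
\end{definition}

The truncated Tucker lemma says that every antipodal map has a
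$k$-complementary pair. With a variable $p_{A,B,i}$ standing for
``$\lambda(A,B)=i$'', its translation $\tucker nk$ is
\begin{equation}\label{eq:tucker}
\bigwedge_{(A,B)}\bigvee_i\,(p_{A,B,i}\wedge p_{B,A,-i})
~\rightarrow
\bigvee_{(A_1,B_1)\preceq(A_2,B_2)}\bigvee_i\,
(p_{A_1,B_1,i}\wedge p_{A_2,B_2,-i}).
\end{equation}
For fixed~$k$ this has size polynomial in~$n$. In the theorems below, $k_0$
is an absolute constant, $k\ge k_0$ is fixed, and $S$ is a nondecreasing
function.

\begin{theorem}\label{thm:frege}
If the formulas $\tucker nk$ have Frege proofs of size $S(n)$, then every
tautology with an extended Frege proof of size~$s$ has a Frege proof of
size $s^{O(1)}S(s^{O(1)})$.
\end{theorem}

So the formulas $\tucker nk$ have no (quasi-)polynomial size Frege proofs
unless Frege (quasi-)polynomially simulates extended Frege. If the two
systems are exponentially separated, these formulas require Frege proofs of
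size $2^{n^{\Omega(1)}}$.

To treat extended Frege proofs of $\tucker nk$ we use a stronger system.

\begin{definition}
A {\em bijection refutation} of a 3-CNF formula~$F$ consists of circuits
$f,g:\{0,1\}^r\to\{0,1\}^r$, which may take the variables of~$F$ as further
inputs, and an extended Frege derivation from~$F$ of
\begin{equation}\label{eq:bij}
f(x)\ne0~\wedge~g(f(x))=x~\wedge~\bigl(y\ne0\rightarrow f(g(y))=y\bigr).
\end{equation}
Here $x$ and~$y$ are vectors of new variables, and the circuits are written
with extension variables.
\end{definition}

The system is sound because there is no bijection from $\{0,1\}^r$ to
$\{0,1\}^r\setminus\{0\}$, and it contains extended Frege. The principle it
uses has exponential size and is the one underlying the class
PPAD~\cite{BCEIP}. Systems of this kind are studied by Fleming, Grosser,
Pitassi and Robere~\cite{FGPR}. We know of no subexponential simulation of
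bijection refutations by extended Frege.

\begin{theorem}\label{thm:ef}
If the formulas $\tucker nk$ have extended Frege proofs of size $S(n)$,
then every 3-CNF formula with a bijection refutation of size~$s$ has an
extended Frege refutation of size $s^{O(1)}S(s^{O(1)})$.
\end{theorem}

Both theorems are conditional lower bounds; we prove no unconditional lower
bound for either system. They follow from an unconditional reduction.

\begin{theorem}\label{thm:reduction}
Let $F$ be a 3-CNF formula with an extended Frege refutation, or a
bijection refutation, of size~$s$. There are $n=s^{O(1)}$ and, for each
assignment~$\pi$ to the variables of~$F$, an antipodal map $\lambda_\pi$
on~$\ball$ such that:
\begin{enumerate}
\item[\rm(a)] each value $\lambda_\pi(A,B)$ depends on $O(1)$ bits of~$\pi$;
\item[\rm(b)] for each pair $(A_1,B_1)\preceq(A_2,B_2)$ there is a clause
of~$F$ that is false under every~$\pi$ for which the pair is
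$k$-complementary.
\end{enumerate}
\end{theorem}

\section{Mathematical Arguments}\label{sec:math}

Section~\ref{sec:argF} proves Theorem~\ref{thm:reduction} for extended
Frege refutations, which is the case needed for Theorem~\ref{thm:frege}.
Section~\ref{sec:argEF} extends the construction to bijection refutations.
We first give the lemmas used in both.

\subsubsection*{Sign vectors.}
Fix an ordered set of {\em positions}. A {\em sign vector} is a set
containing, for each position~$u$, at most one of the positive entry~$u$
and the negative entry~$\bar u$. Negation exchanges the two. A
{\em labeling} with $L$ labels is a map~$\lambda$ from nonempty sign
vectors to $\{\pm1,\dots,\pm L\}$ with $\lambda(-x)=-\lambda(x)$. A
{\em conflict} is a pair $x\subseteq x'$ with $\lambda(x)=-\lambda(x')$.
The labeling is {\em $k$-truncated} if $\lambda(x)$ depends only on the
first $k$ positive and the first $k$ negative entries of~$x$ (all of them,
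if there are fewer).

\begin{lemma}\label{lem:pad}
A $k$-truncated labeling~$\lambda$ on $N$ positions with $N-1$ labels
induces an antipodal map on~$\ball$, where $n=N+2k-1$. Each value of this
map is a constant or a fixed value of~$\lambda$. Each $k$-complementary
pair yields a conflict $x\subseteq x'$ that depends only on the pair.
\end{lemma}

\begin{proof}
Rename the labels as $2k,\dots,n-1$. Send $(A,\emptyset)$ to~$n$ and
$(\emptyset,B)$ to~$-n$; no two such elements with opposite values are
related by~$\preceq$. Let $x(A,B)$ be the sign vector that is positive on
$A\cap[N]$ and negative on $B\cap[N]$. If $|A|=|B|=k$, it is nonempty, and
we send $(A,B)$ to $\lambda(x(A,B))$. For two such elements with
$(A_1,B_1)\preceq(A_2,B_2)$, put $x=x(A_1,B_1)$ and
$x'=x(A_1\cup A_2,B_1\cup B_2)$. Then $x\subseteq x'$, and
$\lambda(x')=\lambda(x(A_2,B_2))$ because $\lambda$ is $k$-truncated.
\qed
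\end{proof}

\subsubsection*{Chains.}
Fix~$F$. A {\em circuit} is an acyclic system of Boolean gates, each with
an {\em equation}. An input gate has an equation $z=\pi_i$, and every
variable of~$F$ has an input gate. The equation of any other gate gives it
as a function of at most two {\em parents}. A {\em term} is a Boolean
function together with a specified set of gates, its arguments. Terms are
evaluated under arbitrary assignments to the gates, not only the correct
one.

\begin{definition}
A {\em step} between terms $h$ and~$h'$ consists of a set~$Q$ of gates
containing the arguments of both, a set $E\subseteq Q$ of gates whose
parents lie in~$Q$, and a clause~$C$ of~$F$. We require $h=h'$ whenever
$\pi$ satisfies~$C$ and the assignment to~$Q$ satisfies the equations
of~$E$. A {\em chain} is a sequence of terms joined by steps. Its
{\em width} is the largest value of~$|Q|$.
\end{definition}

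We write $h\sim h'$ if the terms are joined by a chain whose length is
polynomial in~$s$ and whose width is bounded by an absolute constant. The
next lemma multiplies widths by a constant. Its uses will be nested only a
bounded number of times.

\begin{lemma}\label{lem:side}
Let $\varphi_1,\dots,\varphi_l\sim1$, with $l=O(1)$. Suppose that $h$
and~$h'$ have $O(1)$ arguments, and that $h=h'$ follows from the
$\varphi_i$, from $O(1)$ gate equations, and from one clause of~$F$. Then
$h\sim h'$.
\end{lemma}

\begin{proof}
One step joins $h$ to the term ``if $\varphi_1\wedge\dots\wedge\varphi_l$
then $h'$ else~$h$''. Rewrite each $\varphi_i$ in turn along its chain
to~$1$, adding the other arguments to every set~$Q$.
\qed
\end{proof}

The following proof uses conjunctions of initial segments of a derivation,
as in Kraj\'{\i}\v{c}ek's conversion of Frege proofs to tree-like
form~\cite{Kra}.

\begin{lemma}\label{lem:chain}
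Suppose a term~$\theta$ with $O(1)$ arguments has a polynomial size
extended Frege derivation from~$F$ and the equations of the non-input gates
of a circuit. (Variables of~$F$ are identified with their input gates.)
Then $\theta\sim1$ after polynomially many gates are added. In particular,
an extended Frege refutation gives $1\sim0$.
\end{lemma}

\begin{proof}
Add one gate for each distinct subformula in the derivation. An extension
variable becomes a gate that copies the gate of its defining formula. Let
$L_1,\dots,L_t$ be the gates of the lines. Each $L_j$ follows from at most
two earlier lines, $O(1)$ equations, and at most one clause of~$F$. Add
further gates
\[
P_0=1,\quad P_j=P_{j-1}\wedge L_j,\qquad
R_{j,j}=1,\quad R_{i-1,j}=L_i\wedge R_{i,j}\quad(i\le j).
\]
For $1\le a\le j$, the terms $(P_i\wedge R_{i,j})\rightarrow L_a$ with
$i=j,j-1,\dots,a$ form a chain. Its first term is one step from
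$P_j\rightarrow L_a$, and its last is one step from~$1$. So
$(P_j\rightarrow L_a)\sim1$. Lemma~\ref{lem:side}, applied with the
implications from $P_{j-1}$ to the premises of~$L_j$, gives
$P_{j-1}\sim P_j$. Hence $P_t\sim1$. Finally, $\theta$ follows from $P_t$
and $O(1)$ equations, so Lemma~\ref{lem:side} gives $\theta\sim1$.
\qed
\end{proof}

A {\em shift circuit} has gates $1,\dots,M$ and a parameter $W\ge2$ such
that the parents of gate~$j$ lie in
\[
I_j~=~\{j+W-1,\;j+W,\;j+W+1\}\cap[M].
\]

\begin{lemma}\label{lem:layout}
If $1\sim0$ in a circuit, then $1\sim0$ in a shift circuit that is
polynomially larger.
\end{lemma}

\begin{proof}
Arrange gates in rows of length~$W$, numbered row by row from the top. The
bottom row holds the input gates and sufficiently many spare columns, set
to~$0$. Each higher row copies the row beneath it, except that either two
adjacent columns are exchanged, or one old gate is computed in a spare
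column from the columns beside it. Polynomially many rows suffice to
compute all old gates. Identify each old gate with the place where it is
first computed.

The old equation of a non-input gate, regarded as a term, is $\sim1$ in the
new circuit. Indeed, replace its parents by their successive copies, one
step at a time, until it becomes the new equation of the gate. By
Lemma~\ref{lem:side}, each old step becomes a chain.
\qed
\end{proof}

\subsubsection*{Polygons.}
A {\em polygon} on a set of positions is a cycle through all the symbols
$u,\bar u$ that is invariant under negation and never joins $u$
to~$\bar u$. Its {\em faces} are the empty set, its vertices and its edges,
regarded as sign vectors. Let $D$ be an edge and $b$ a new position. To
{\em subdivide $D$ by~$b$} is to insert $b$ into~$D$ and $\bar b$
into~$-D$.

\begin{lemma}\label{lem:polygon}
Consider the sign vectors~$\sigma$ for which $\sigma\setminus\{b,\bar b\}$
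is a face of the old polygon. With a new label~$\kappa$, assign
\[
\begin{array}{ll}
+\kappa&\text{ if }\sigma\supseteq-D,\text{ or if }b\in\sigma
\text{ and }\sigma\not\subseteq D\cup\{b\},\\
-\kappa&\text{ if }\sigma\supseteq D,\text{ or if }\bar b\in\sigma
\text{ and }\sigma\not\subseteq(-D)\cup\{\bar b\}.
\end{array}
\]
This is well defined, commutes with negation, and has no conflicts. The
vectors left unlabeled are exactly the faces of the subdivided polygon.
\end{lemma}

\begin{proof}
Both conditions are preserved under enlarging~$\sigma$, so conflicts are
excluded once we know that no~$\sigma$ meets both. If $\sigma\supseteq D$,
then $\sigma\subseteq D\cup\{b,\bar b\}$, and the first condition fails.
The case $\sigma\supseteq-D$ is symmetric. Otherwise, meeting both
conditions would put both $b$ and~$\bar b$ in~$\sigma$. The remaining
claims are immediate.
\qed
\end{proof}

Start with the square $v_0,v_1,\bar v_0,\bar v_1$, and subdivide
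$\{v_{j-1},\bar v_0\}$ by~$v_j$ for $j=2,\dots,m-1$. This gives the
{\em standard polygon} $v_0,\dots,v_{m-1},\bar v_0,\dots,\bar v_{m-1}$.
Label each non-face at the first subdivision where its restriction is not a
face. This uses $m-2$ labels and creates no conflicts. The label is
determined by the first three entries of the vector, since no face has
three entries.

\subsection{Argument for Frege Proofs}\label{sec:argF}

By Lemmas \ref{lem:chain} and~\ref{lem:layout}, an extended Frege
refutation of~$F$ gives a shift circuit and a chain
$1=h_0,h_1,\dots,h_m=0$ of constant width~$\Delta$. We may assume that
$m\ge2$ and that $h_0$ and~$h_m$ have no arguments.

The labeling has $m$ {\em control} positions, followed by a {\em block} of
seven positions for each of the gates $1,\dots,M$, in that order. Each
block has seven labels of its own: {\em auxiliary} labels
$\kappa_1,\dots,\kappa_5$, and two labels $e$ and~$c$. The control has the
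$m-2$ auxiliary labels of the standard polygon and one label~$\gamma$. So
there are $N=m+7M$ positions and $N-1$ labels. We put $c_1=+c$, $c_0=-c$,
$\gamma_1=+\gamma$ and $\gamma_0=-\gamma$.

\subsubsection*{Reading a block.}
A block can be read {\em in full}, or {\em negatively}. A negative reading
looks only at negative entries.

A {\em pair} consists of two positions $u,u'$ and has a label~$\kappa$ and
a name~$b$. In a full reading, $\{\bar u,u'\}$ is read as the symbol~$b$,
$\{u,\bar u'\}$ as~$\bar b$, and $\emptyset$ as nothing. Any other content
has entries of only one sign, and receives $\kappa$ with that sign. In a
negative reading, two negative entries receive~$-\kappa$. Otherwise
$\bar u$ is read as~$b$, $\bar u'$ as~$\bar b$, and the absence of negative
entries as nothing. Two nested vectors never receive opposite labels from a
pair. If neither receives a label, then any symbol read from the smaller is
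also read from the larger.

A block consists of a triple of positions $q,a_0,a_1$ and two pairs named
$b_0,b_1$. A full reading applies the following rules in order, and ends as
soon as one of them gives a label.
\begin{enumerate}
\item[(i)] If the triple has at least two entries of the same sign, give
$\kappa_1$ with that sign. Otherwise its entries form a face of the hexagon
$q,\bar a_0,a_1,\bar q,a_0,\bar a_1$.
\item[(ii)] Read the two pairs, with labels $\kappa_2$ and~$\kappa_3$.
\item[(iii)] For $\delta=0$ and then $\delta=1$, apply
Lemma~\ref{lem:polygon} to subdivide $\{q,\bar a_\delta\}$ by~$b_\delta$,
with label~$\kappa_{4+\delta}$.
\end{enumerate}
If no label is given, the result is a face of the decagon
\[
q,\ b_0,\ \bar a_0,\ a_1,\ \bar b_1,\ \bar q,\ \bar b_0,\ a_0,\
\bar a_1,\ b_1 .
\]
A negative reading uses these rules instead.
\begin{enumerate}
\item[(i)] If the triple has at least two negative entries, give~$-\kappa_1$.
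\item[(ii)] Read the two pairs negatively.
\item[(iii)] For $\delta=0$ and then $\delta=1$, give $+\kappa_{4+\delta}$
if $b_\delta$ was read and $\bar a_\delta$ is absent, and give
$-\kappa_{4+\delta}$ if $\bar b_\delta$ was read and $\bar q$ is absent.
\end{enumerate}
If no label is given, the {\em type} of the block is the negative entry of
its triple, or $\emptyset$ if there is none. By~(iii), a block of
type~$\emptyset$ has no negative entries at all.

\begin{lemma}\label{lem:block}
Let a block be read in both $x$ and~$x'$, where $x\subseteq x'$. Assume
that if it is read negatively in~$x$, then it is read negatively in~$x'$.
Then the two readings do not give opposite auxiliary labels. If neither
gives an auxiliary label, then:
\begin{enumerate}
\item[\rm(a)] If both readings are full, the face of~$x$ is contained in
the face of~$x'$.
\item[\rm(b)] If $x'$ is read negatively, it has type~$\bar a_\delta$
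whenever $x$ has that type or a face containing~$b_\delta$. It has
type~$\bar q$ whenever $x$ has that type or a face containing $\bar q$,
$\bar b_0$ or~$\bar b_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Opposite labels would come from the same rule, with both vectors surviving
the earlier rules. For~$\kappa_1$, the triple of~$x'$ would need two
entries of each sign. The pairs were treated above. For $\kappa_{4+\delta}$
with two full readings, use Lemma~\ref{lem:polygon}.

Suppose instead that $x'$ is read negatively. If it receives
$+\kappa_{4+\delta}$, then $x$ has neither $\bar b_\delta$
nor~$\bar a_\delta$. In either reading, $x$ needs one of these to receive
$-\kappa_{4+\delta}$. If $x'$ receives $-\kappa_{4+\delta}$, then $x$ has
neither $b_\delta$ nor~$\bar q$, and it needs one of these to receive
$+\kappa_{4+\delta}$.

Claims (a) and~(b) hold because symbols read from a pair in~$x$ are also
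read in~$x'$, and because of the negative rule~(iii).
\qed
\end{proof}

When there is no auxiliary label, Table~\ref{tab:gate} gives the outcome of
the reading. It depends on whether the block is {\em queried}. The outcome
is a label, an instruction to {\em pass} to the next block, or an
instruction to {\em evaluate} the gate.

\begin{table}
\caption{Outcomes for a gate block, where $\delta\in\{0,1\}$.}\label{tab:gate}
\centering
\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{7pt}
\begin{tabular}{llll}
\hline
Reading&Face or type&Unqueried&Queried\\\hline
full&$\emptyset$&pass&$-e$\\
&$\{q\}$&evaluate&evaluate\\
&$\{q,b_\delta\}$&$+e$&evaluate\\
&$\{b_\delta\}$&$+e$&pass with value $\delta$\\
&$\{b_\delta,\bar a_\delta\}$&$+e$&$c_{1-\delta}$\\
&$\{\bar a_\delta\}$, $\{a_{1-\delta}\}$, $\{\bar a_\delta,a_{1-\delta}\}$
&$c_{1-\delta}$&$c_{1-\delta}$\\
&contains $\bar q$, $\bar b_0$ or $\bar b_1$&$-e$&$-e$\\\hline
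negative&$\emptyset$&pass&$-e$\\
&$\bar a_\delta$&$+e$&pass with value $\delta$\\
&$\bar q$&$-e$&$-e$\\\hline
\end{tabular}
\end{table}

The idea is visible in the queried column. Evaluation will produce
$c_\varepsilon$, where $\varepsilon$ is the value of the gate. Along the
decagon, the label then changes from $c_1$ to~$c_0$ exactly
at~$b_\varepsilon$. The face $\{b_{1-\varepsilon}\}$, which represents the
wrong value, can safely be labeled~$c_\varepsilon$.

\subsubsection*{The labeling.}
The control positions carry the standard polygon. Put $v_m=\bar v_0$. The
{\em upper} faces are the vertices $\{v_i\}$ for $0\le i\le m$ and the
edges $\{v_{i-1},v_i\}$ for $1\le i\le m$. Each upper face~$\tau$ has a
term and two sets $Q(\tau)$ and $E(\tau)$. The vertex $\{v_i\}$ has the
term~$h_i$, with $Q$ its set of arguments and $E=\emptyset$. The edge
$\{v_{i-1},v_i\}$ has the term~$h_i$ and the sets $Q,E$ of the step between
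$h_{i-1}$ and~$h_i$. Also put $Q(\emptyset)=\emptyset$. Thus
$\tau\subseteq\tau'$ implies $Q(\tau)\subseteq Q(\tau')$.

The label $\lambda_\pi(x)$ is the output of the following procedure. The
procedure halts as soon as any reading gives a label.
\begin{enumerate}
\item If the control part of~$x$ is not a face, output its auxiliary label.
Otherwise call it~$\tau$. If $\tau=\{v_0\}$, output~$\gamma_1$. If
$\tau=\{v_m\}$, output~$\gamma_0$.
\item Call $x$ {\em reversed} if $\tau$ is nonempty and not upper, or if
$\tau=\emptyset$ and the first nonempty block has face $\{\bar q\}$. In
that case $-x$ is not reversed; output $-\lambda_\pi(-x)$.
\item Read the blocks $1,2,\dots$ in full, querying those in $Q(\tau)$.
\item If block~$j$ says ``evaluate'', abandon stage~3. Read the blocks
$j+1,\dots,\max I_j$ negatively (none if $I_j=\emptyset$), querying those
in $Q(\tau)\cup I_j$. If all of them pass, the parents of~$j$ have values.
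Output the label $c_\varepsilon$ of block~$j$, where $\varepsilon$ is the
value that the equation of~$j$ demands.
\item If every block passes in stage~3, then $\tau\ne\emptyset$ and the
gates in $Q(\tau)$ have values. If these violate the equation of a gate in
$E(\tau)$, take the first such gate and output its label $c_\varepsilon$,
where $\varepsilon$ is the value its equation demands. Otherwise output
$\gamma_h$, where $h$ is the value of the term of~$\tau$.
\end{enumerate}

We have $\lambda_\pi(-x)=-\lambda_\pi(x)$. When the control part is
nonempty, this follows from stages 1 and~2. When it is empty, the first
nonempty block decides. Its auxiliary rules and unqueried outcomes commute
with negation, except on $\{q\}$ and $\{\bar q\}$, which stage~2 covers.
Also, $\lambda_\pi(x)$ depends on at most $\Delta+1$ bits of~$\pi$, since
$\pi$ enters only through the equations used in stages 4 and~5.

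The labeling is $k$-truncated for every $k\ge 7\Delta+46$. A run inspects
the positive entries in one initial segment of the positions, and the
negative entries in another. It needs at most three control entries. An
unqueried block that passes contains no inspected entry. Apart from these
blocks, the run meets at most $\Delta+3$ queried blocks, one evaluated
block, and the block where it halts. So it finds fewer than $k$ entries in
all. Any vector with the same first $k$ entries of each sign agrees
with~$x$ on everything inspected.

\begin{lemma}\label{lem:valid}
If $x\subseteq x'$ is a conflict of~$\lambda_\pi$, then the control part
of $x'$ or of~$-x'$ is an upper edge, and $\pi$ falsifies the clause of the
corresponding step.
\end{lemma}

\begin{proof}
The auxiliary control labels have no conflicts, so the control parts are
faces $\tau\subseteq\tau'$. Negating both vectors if necessary, assume that
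$x'$ is not reversed. Then each of $\tau,\tau'$ is empty or upper.

Suppose $x$ is reversed. Then $\tau=\emptyset$, and $x$ contains $\bar q$
in some block~$j$. Its label is either $\pm c$ of block~$j$ or a label of a
later block. The run on~$x'$ either halts without reading block~$j$, or
reads it and obtains an auxiliary label or~$-e$. In the first case its
output is $\pm\gamma$ or a label of an earlier block. Neither case gives a
conflict. So $x$ is not reversed.

The following hold for every block~$i$ that is read in both runs.
\begin{enumerate}
\item[(A)] If it is read negatively in~$x$, it is read negatively in~$x'$.
\item[(B)] If it is queried in~$x$, it is queried in~$x'$.
\item[(C)] If it passes with a value in both, the values agree.
\end{enumerate}
For~(A), suppose $x$ is evaluating a gate $j<i$. Then $x$, and hence~$x'$,
contains $q$ in block~$j$. No full reading of such a block passes. As the
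run on~$x'$ reaches block~$i$, it is evaluating some gate $j'\le j$.
For~(B), the case $i\in Q(\tau)$ is clear. Otherwise $i\in I_j$, with $j$
and~$j'$ as before, and
\[
j'+W-1~\le~j+W-1~\le~i~\le~\max I_{j'}.
\]
So $i\in I_{j'}$. By~(A), Lemma~\ref{lem:block} applies to block~$i$. It
gives~(C) and excludes conflicts on auxiliary labels. Three kinds of label
remain.

{\em The label $e$ of a block.}
If $x$ receives~$+e$, it has a face containing some~$b_\delta$ or has
type~$\bar a_\delta$. By Lemma~\ref{lem:block} the same is true of~$x'$, so
$x'$ does not receive~$-e$. If $x'$ receives~$+e$, the block is unqueried
in~$x'$, and by~(B) also in~$x$. For $x$ to receive~$-e$, it must then have
a face containing $\bar q$, $\bar b_0$ or~$\bar b_1$, or have
type~$\bar q$. This too is inherited by~$x'$, and it rules out~$+e$.

{\em The label $c$ of block~$j$.}
Both runs read block~$j$ in full. Call a nonempty face a
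{\em $\delta$-face} if its vertices are among
$b_\delta,\bar a_\delta,a_{1-\delta}$. Except through evaluation, $\pm c$
is output only on a $\delta$-face, and the output is then~$c_{1-\delta}$.
This includes stage~5, where the face is $\{b_\delta\}$ and the violated
equation demands $1-\delta$. A $0$-face is disjoint from a $1$-face, so at
least one run evaluates~$j$.

If $x$ evaluates~$j$, then the face of~$x'$ contains~$q$, so $x'$ does too.
If only $x'$ evaluates~$j$, then the $\delta$-face of~$x$ lies in
$\{q,b_\delta\}$. It is therefore $\{b_\delta\}$, and the label of~$x$
comes from stage~5. In either case both runs output $c_\varepsilon$, with
$\varepsilon$ obtained from the equation of~$j$ and the values of its
parents. By~(C) the outputs are equal.

{\em The label $\gamma$.}
Both faces are upper, and each run outputs the value of the term of its
face. By~(C), the outputs agree if the terms are the same. Hence
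$\tau=\{v_{i-1}\}$ and $\tau'=\{v_{i-1},v_i\}$ for some~$i$. The values
found in~$x'$ satisfy the equations of $E(\tau')$ and give
$h_{i-1}\ne h_i$. By the definition of a step, $\pi$ falsifies its clause.
\qed
\end{proof}

Lemmas \ref{lem:pad} and~\ref{lem:valid} prove
Theorem~\ref{thm:reduction} for extended Frege refutations.

\subsection{Argument for Extended Frege Proofs}\label{sec:argEF}

We now add a form of summation to chains. A circuit may contain
{\em guesses}, which are nodes with values in $\{0,\bot,1\}$ and no
equation. A guess~$\xi$ is the parent of exactly two gates, $[\xi=1]$ and
$[\xi\ne\bot]$, where brackets denote truth values. Terms and the sets~$Q$
may include guesses. A node {\em depends} on~$\xi$ if it is $\xi$ or a
descendant of~$\xi$.

\begin{definition}
Let $\vec z$ be a tuple of nodes that do not depend on~$\xi$, let $w$ be a
gate in~$\vec z$, and let $H$ be a Boolean function. A {\em summation step}
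joins the term $H([\xi=w],\vec z)$, with arguments $\xi,\vec z$, to the
term $H(1,\vec z)$, with arguments~$\vec z$. Its width is $|\vec z|+1$.
\end{definition}

To motivate this, give the values $0,\bot,1$ the weights $+1,-1,+1$. The
two terms then have the same weighted sum over~$\xi$. We write
$h\approx h'$ if there is a chain of constant width and polynomial length
using both kinds of step, and keep $\sim$ for chains without summation.

\begin{lemma}\label{lem:sum}
A bijection refutation of~$F$ gives a polynomial size shift circuit with
guesses in which $1\approx0$.
\end{lemma}

\begin{proof}
Take vectors $X,Y$ of $r$ guesses each, and one more guess~$\eta$. Let $x$
and~$y$ be the vectors of gates $[X_i=1]$ and $[Y_i=1]$. Let $D_X$
and~$D_Y$ be gates saying that no entry of~$X$, respectively~$Y$,
is~$\bot$.

For a vector~$v$ of gates not depending on~$Y$, define $[Y=v]$ to be the
last of the gates $T_0=1$ and $T_i=T_{i-1}\wedge[Y_i=v_i]$. If $\vec z$
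does not depend on~$Y$, then
\[
H(T_i,\vec z)~\sim~H(T_{i-1}\wedge[Y_i=v_i],\vec z)~\approx~H(T_{i-1},\vec z)
\]
by summation over~$Y_i$. Therefore
\begin{equation}\label{eq:sum}
H([Y=v],\vec z)~\approx~H(1,\vec z),
\end{equation}
and similarly for~$X$.

Let $f_\eta,g_\eta$ equal $f,g$ when $\eta=\bot$, and the identity
otherwise. Introduce gates $\nu=[y\ne0]$ and
\[
\alpha=D_X\wedge[\eta\ne1],\qquad
\beta=D_Y\wedge[\eta\ne1]\wedge([\eta=0]\vee\nu).
\]
We claim that
\begin{align*}
0~&\approx~\alpha~\approx~\alpha\wedge[Y=f_\eta(x)]
~\sim~\beta\wedge[X=g_\eta(y)]\\
&\approx~\beta~\approx~D_Y\wedge\neg\nu~\sim~[Y=0]~\approx~1 .
\end{align*}
The first link is summation over~$\eta$, with $w$ a constant gate~$1$. The
second, fourth and last are instances of~(\ref{eq:sum}). The fifth is
summation over~$\eta$ with $w=\nu$, since
$\beta\sim D_Y\wedge([\eta=\nu]\oplus\nu)$.

For the two links marked~$\sim$, regard the two gates of each guess as free
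variables. The equivalence of the two sides then has a polynomial size
extended Frege derivation from~$F$ and the gate equations. This is
immediate for the sixth link. For the third, split into cases on
$[\eta\ne\bot]$. The only nontrivial case needs the equivalence of $y=f(x)$
with $y\ne0\wedge x=g(y)$, which follows from~(\ref{eq:bij}). Lemmas
\ref{lem:chain} and~\ref{lem:side} supply the chains.

Finally, lay out the circuit as in Lemma~\ref{lem:layout}. Put the guesses
in alternate columns of the bottom row, and compute the two gates of each
in the next row. Guesses are not copied. Each copy has only one parent, so
the layout preserves dependence on guesses. Hence the summation steps
remain valid.
\qed
\end{proof}

\subsubsection*{Guess blocks.}
The block of a guess consists of three pairs, named $d_0,d_1,d_2$. In
either kind of reading, we read the pairs and then apply the labeling of
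non-faces for the standard polygon on $d_0,d_1,d_2$. This gives one of four
auxiliary labels, or a face of the hexagon $d_0,\dots,d_5$, where
$d_{i+3}=\bar d_i$. Nested vectors never receive opposite auxiliary labels,
and if both yield faces then the faces are nested. Together with $e$
and~$c$, the block has six labels for its six positions.

Table~\ref{tab:guess} gives the outcomes. Its first two rows are used in
stages 3 and~4, for both kinds of reading. The last two are used only in
summation steps, and are shown for $w=1$. For $w=0$, replace each $d_i$ by
$d_{3-i}$, with indices modulo~$6$, and exchange $c_0$ with~$c_1$. This
symmetry preserves the first two rows, apart from exchanging the values $0$
and~$1$.

\begin{table}
\caption{Outcomes for a guess block. The entries $0,\bot,1$ mean ``pass
with this value''. The entries ``yes'' and ``no'' mean ``pass with this
truth value for $[\xi=w]$''.}\label{tab:guess}
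\centering
\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccccccc}
\hline
&$\emptyset$&$d_0,d_2,d_4$&$d_1$&$d_3$&$d_5$&$d_0d_1$&$d_1d_2$&$d_2d_3$
&other edges\\\hline
unqueried&pass&$c_0$&$c_1$&$c_1$&$c_1$&$+e$&$+e$&$+e$&$-e$\\
queried&$-e$&$c_0$&$c_1$&$c_1$&$c_1$&$0$&$\bot$&$1$&$-e$\\
turned&$c_0$&$c_0$&$+e$&yes&$-e$&$+e$&$+e$&$+e$&$-e$\\
merged&$-e$&$c_0$&no&yes&$-e$&no&no&yes&$-e$\\\hline
\end{tabular}
\end{table}

Partially order the rows by
\[
\text{unqueried}<\text{queried}<\text{merged},\qquad
\text{unqueried}<\text{turned}<\text{merged}.
\]

\begin{lemma}\label{lem:guess}
Fix~$w$. Let $\sigma\subseteq\sigma'$ be faces, read in rows
$\rho\le\rho'$. Their outcomes are not opposite labels. If both pass and
$\rho$ is not the unqueried row, they give $[\xi=w]$ the same truth value.
\end{lemma}

\begin{proof}
By symmetry take $w=1$. Among nonempty faces, $c_0$ occurs only on even
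vertices and $c_1$ only on odd vertices. The label $+e$ occurs only on
$d_1,d_0d_1,d_1d_2,d_2d_3$, and $-e$ only on $d_5$ and the other three
edges. No inclusion holds between these two groups.

Now let $\sigma=\emptyset$. If its label is~$-e$, then $\rho'$ is queried
or merged, and neither row contains~$+e$. If its label is~$c_0$, then
$\rho'$ is turned or merged, and neither row contains~$c_1$.

For the last claim, the passing faces on which $[\xi=w]$ is true are among
$d_3,d_2d_3$. Those on which it is false are among $d_1,d_0d_1,d_1d_2$.
Again no inclusion holds between the groups.
\qed
\end{proof}

\subsubsection*{The modified labeling.}
Ordinary steps are treated as in Sect.~\ref{sec:argF}, and the condition on
$\{\bar q\}$ in stage~2 refers to gate blocks only. A summation step
occupies two consecutive upper edges and the vertex between them. We call
these three faces {\em special}. The two outer vertices carry the terms
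$H([\xi=w],\vec z)$ and $H(1,\vec z)$ as usual. A special face has
$Q=\vec z$ and $E=\emptyset$. The special edge incident to the vertex for
$H([\xi=w],\vec z)$ uses the merged row. The other two special faces use
the turned row.

When the control face is special, the procedure changes in three ways.
\begin{enumerate}
\item[(S1)] The block of~$\xi$ is skipped in stages 3 and~4.
\item[(S2)] For a gate that depends on~$\xi$, the outcome ``evaluate'' is
replaced by~$+e$, and a negative reading of type~$\emptyset$ passes even if
the block is queried.
\item[(S3)] If all other blocks pass in stage~3, read the block of~$\xi$ in
full, using the row of the control face and the value found for~$w$. If it
passes, output $\gamma_h$, where $h$ is the value of $H([\xi=w],\vec z)$.
\end{enumerate}

By~(S2), an evaluated gate does not depend on~$\xi$. Neither do its
parents, so they still pass with values. The unqueried row of
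Table~\ref{tab:guess} commutes with negation, so we again have a labeling,
with one label fewer than positions. The skipped block adds at most six
inspected entries. The labeling is therefore still $k$-truncated for
$k\ge7\Delta+46$, where $\Delta$ is the width of the new chain. Each label
still depends on $O(1)$ bits of~$\pi$.

\begin{lemma}\label{lem:valid2}
Any conflict $x\subseteq x'$ of the modified labeling is as described in
Lemma~\ref{lem:valid}, with the edge belonging to an ordinary step.
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem:valid}. Gate blocks are never
skipped, and a gate block containing~$\bar q$ still halts the run. So we
may again assume that neither vector is reversed. If $\tau$ is special,
then so is~$\tau'$, for the same step. If $\tau'$ is special, then
$Q(\tau)\subseteq Q(\tau')\cup\{\xi\}$.

It follows that (A), (B) and~(C) hold as before, except for the block
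of~$\xi$ when $\tau'$ is special. For guess blocks, (C) holds because the
faces with values are edges. By~(B) and Lemma~\ref{lem:guess}, the labels
of guess blocks other than the exceptional one have no conflicts.

For a gate block, the only new label is~$+e$ on the face $\{q\}$,
from~(S2). A gate that depends on~$\xi$ is not in $Q(\tau')$, so no other
face is affected. Suppose $x$ receives this label. Then (S2) is also in
force for~$x'$, which contains~$q$. A full reading of~$x'$ gives an
auxiliary label or~$+e$. A negative reading cannot have type~$\bar q$, and
type~$\emptyset$ passes. So $x'$ does not receive~$-e$.

Suppose instead that $x'$ receives the new label. Then $x$ is read in full
and is unqueried, by (A) and~(B). Its face, if it has one, is contained in
$\{q\}$, so it does not receive~$-e$. The earlier arguments for $e$ and~$c$
cover all other cases for gate blocks. The earlier argument for~$\gamma$
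applies when $\tau'$ is not special.

It remains to consider a special~$\tau'$ and a conflict on~$\gamma$ or on a
label of the block of~$\xi$. Then the run on~$x'$ reaches~(S3), having
passed every gate block in a full reading. As in the proof of~(A), the run
on~$x$ evaluates no gate. If it reads the block of~$\xi$, it does so in
full. The row it uses is at most the row used for~$x'$, by the arrangement
of the special faces. If it found a value for~$w$, that value agrees with
the one for~$x'$, by~(C). Lemma~\ref{lem:guess} now excludes a conflict on
the labels of this block.

For~$\gamma$, there are two cases. If $\tau$ is the outer vertex carrying
$H(1,\vec z)$, then $\tau'$ uses the turned row, which passes only with
``yes''. Otherwise Lemma~\ref{lem:guess} shows that the two runs agree on
$[\xi=w]$. In both cases they agree on~$\vec z$, by~(C), and so output the
same label.
\qed
\end{proof}

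Lemmas \ref{lem:pad}, \ref{lem:sum} and~\ref{lem:valid2} complete the proof
of Theorem~\ref{thm:reduction}. We take $k_0=7\Delta+46$, where $\Delta$
bounds the widths of the chains in both subsections.

\section{Formalization in Propositional Logic}

The arguments of Sect.~\ref{sec:math} do not themselves have to be
formalized. Only the local conclusions of Theorem~\ref{thm:reduction} are
needed.

\subsection{Frege Proofs}\label{sec:formalF}

Let $F$, $n$ and~$\lambda_\pi$ be as in Theorem~\ref{thm:reduction}. By
part~(a), there is a constant size formula $\theta_{A,B,i}$ in the
variables of~$F$ that expresses $\lambda_\pi(A,B)=i$. Substitute these
formulas for the variables $p_{A,B,i}$ in~(\ref{eq:tucker}).

Each conjunct of the hypothesis becomes a tautology in $O(1)$ variables,
because every $\lambda_\pi$ is antipodal. It has a polynomial size proof by
cases. By part~(b), each disjunct of the conclusion contradicts a single
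clause of~$F$. Only $O(1)$ variables are involved, so this has a constant
size proof. We obtain the following.

\begin{lemma}\label{lem:formal}
If $F$ has an extended Frege refutation or a bijection refutation of
size~$s$, then $F$ has a constant depth Frege refutation of size $s^{O(1)}$
that uses one substitution instance of $\tucker nk$ as an additional axiom.
Here $n=s^{O(1)}$, and the substituted formulas have constant size.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:frege}]
Let $\varphi$ have an extended Frege proof of size~$s$. Let $F$ be the usual
3-CNF formula with one variable for each subformula of~$\varphi$, clauses
defining these variables, and a clause asserting that $\varphi$ is false.
It has an extended Frege refutation of size $s^{O(1)}$.

Frege proofs are closed under substitution. So the additional axiom in
Lemma~\ref{lem:formal} has a Frege proof of size $O(S(n))$, and $F$ has a
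Frege refutation of size $s^{O(1)}+O(S(n))$. Now replace each variable
of~$F$ by the subformula it names. The defining clauses become tautologies
with short proofs, and we have a derivation of a contradiction
from~$\neg\varphi$. The deduction theorem gives a proof of~$\varphi$. These
last two operations multiply the size by $s^{O(1)}$.
\qed
\end{proof}

\subsection{Extended Frege Proofs}

\begin{proof}[of Theorem~\ref{thm:ef}]
Apply Lemma~\ref{lem:formal} to the bijection refutation. Take an extended
Frege proof of $\tucker nk$ whose extension variables do not occur in~$F$,
and substitute the formulas $\theta_{A,B,i}$ into it. This proves the
additional axiom in size $O(S(n))$, and so gives the required refutation
of~$F$.
\qed
\end{proof}

\section{The Strength of the Truncated Tucker Lemma}

Lemma~\ref{lem:formal} adds only constant depth reasoning. Its consequences
therefore also hold for constant depth Frege systems with modular counting
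or threshold gates. If such a system has polynomial size proofs of
$\tucker nk$, then it polynomially simulates both extended Frege
refutations and bijection refutations of 3-CNF formulas.

We have not tried to minimize~$k_0$. For $k=1$, the extended Frege proofs
of~\cite{ABBCI18} show that the reduction from bijection refutations cannot
hold unless extended Frege simulates them.

\begin{question}
Does Theorem~\ref{thm:reduction} hold for $k=2$?
\end{question}

The constructive proof of Tucker's lemma~\cite{FT} applies a parity
argument to an exponentially large undirected graph. Our summation steps
preserve a signed count, and so capture only the directed form of that
argument.

\begin{question}
For fixed~$k$, do the negations of the formulas $\tucker nk$, encoded as
3-CNF formulas, have polynomial size bijection refutations? Or do these
formulas also yield the undirected parity principle for circuits?
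\end{question}

\begin{thebibliography}{99}

\bibitem{ABB} Aisenberg, J., Bonet, M.L., Buss, S.: Quasipolynomial size
Frege proofs of Frankl's theorem on the trace of sets. J. Symb. Log. 81
(2016)

\bibitem{ABBCI15} Aisenberg, J., Bonet, M.L., Buss, S., Cr\u{a}ciun, A.,
Istrate, G.: Short proofs of the Kneser-Lov\'asz coloring principle. In:
ICALP 2015, LNCS 9135, pp. 44--55. arXiv:1505.05531

\bibitem{ABBCI18} Aisenberg, J., Bonet, M.L., Buss, S., Cr\u{a}ciun, A.,
Istrate, G.: Short proofs of the Kneser-Lov\'asz coloring principle. Inf.
Comput. 261, 296--310 (2018)

\bibitem{Avigad} Avigad, J.: Plausibly hard combinatorial tautologies. In:
Proof Complexity and Feasible Arithmetics, DIMACS Series 39. AMS (1998)

\bibitem{BCEIP} Beame, P., Cook, S., Edmonds, J., Impagliazzo, R., Pitassi,
T.: The relative complexity of NP search problems. J. Comput. Syst. Sci.
57, 3--19 (1998)

\bibitem{BB} Beckmann, A., Buss, S.: The NP search problems of Frege and
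extended Frege proofs. ACM Trans. Comput. Log. 18(2), Article 11 (2017)

\bibitem{BBP} Bonet, M.L., Buss, S., Pitassi, T.: Are there hard examples
for Frege systems? In: Feasible Mathematics II, pp. 30--56. Birkh\"auser
(1995)

\bibitem{BussPHP} Buss, S.: Polynomial size proofs of the propositional
pigeonhole principle. J. Symb. Log. 52, 916--927 (1987)

\bibitem{BussCon} Buss, S.: Propositional consistency proofs. Ann. Pure
Appl. Log. 52, 3--29 (1991)

\bibitem{CR} Cook, S., Reckhow, R.: The relative efficiency of
propositional proof systems. J. Symb. Log. 44, 36--50 (1979)

\bibitem{DFK} Deng, X., Feng, Z., Kulkarni, R.: Octahedral Tucker is
PPA-complete. ECCC TR17-118 (2017)

\bibitem{FGPR} Fleming, N., Grosser, S., Pitassi, T., Robere, R.: Provable
reductions in TFNP. arXiv:2606.27931 (2026)

\bibitem{FT} Freund, R., Todd, M.: A constructive proof of Tucker's
combinatorial lemma. J. Comb. Theory Ser. A 30, 321--325 (1981)

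\bibitem{IBC} Istrate, G., Bonchi\c{s}, C., Cr\u{a}ciun, A.: Kernelization,
proof complexity and social choice. In: ICALP 2021. arXiv:2104.13681

\bibitem{KNT} Ko{\l}odziejczyk, L.A., Nguyen, P., Thapen, N.: The provably
total NP search problems of weak second order bounded arithmetic. Ann. Pure
Appl. Log. 162, 419--446 (2011)

\bibitem{Kra} Kraj\'{\i}\v{c}ek, J.: Lower bounds to the size of
constant-depth propositional proofs. J. Symb. Log. 59, 73--86 (1994)

\end{thebibliography}

\end{document}
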